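\documentclass[a4paper,10pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\nsym}{\nabla_{\mathrm{sym}}}
\newcommand{\cM}{\mathcal{M}}
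\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp regularity of Lagrangian flows over $\RCD(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove quantitative Lusin--Lipschitz estimates for regular Lagrangian flows of Sobolev vector fields on arbitrary $\RCD(K,N)$ spaces. The space may be collapsed and non compact, every integrability exponent $p>1$ is allowed, and the constants are structural. The logarithm of the distance between two trajectories changes by at most $C(\Phi^\gamma+\Phi)$, where $\Phi$ is the integral of a maximal function along them. This holds for every $\gamma<2/(N+1)$ and fails for $\gamma>2/(N+1)$. At infinitesimal scales we obtain the same bounds as for smooth flows, with constant one.

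We also show that the dimension must be finite: on a compact $\RCD(0,\infty)$ space, the flow of a Sobolev vector field may fail to be Lipschitz on every set of positive measure.
\end{abstract}

\tableofcontents

\section*{Introduction}

The $\RCD(K,N)$ condition expresses, for a metric measure space, that the Ricci curvature is at least $K$, that the dimension is at most $N$, and that the geometry is Riemannian. It grew out of the work of Lott--Villani \cite{LV} and Sturm \cite{St06}, and was developed in \cite{AGS14,Gi15,EKS}. Such spaces carry many vector fields with square integrable covariant derivative \cite{Gi18}, but in general one has no uniform bound on that derivative. The flows that occur in their study are therefore flows of Sobolev vector fields.

\paragraph*{}
In Euclidean space these flows were constructed by DiPerna--Lions \cite{DL} and Ambrosio \cite{Am}. Crippa and De Lellis \cite{CDL} proved that, if $\nabla b\in L^1_tL^p_x$ with $p>1$, the flow $\XX_t$ of $b$ is Lipschitz off a set of measure $\eps$, with constant $\exp(C\eps^{-1/p}\|\nabla b\|_{L^1L^p})$. The underlying fact is that $\log|\XX_t(x)-\XX_t(y)|$ changes at a rate controlled by the maximal function of $|\nabla b|$ at the two moving points.

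\paragraph*{}
Ambrosio and Trevisan \cite{AT} established existence and uniqueness of flows on $\RCD(K,\infty)$ spaces. Bru\`e and Semola \cite{BS1} then extended the Crippa--De Lellis estimate, for $p=2$, to compact Ahlfors regular $\RCD(K,N)$ spaces. Their idea was to differentiate the Green function along the flow in place of the distance. In \cite{BS2} they treated all $\RCD(K,N)$ spaces, with an estimate in terms of a quasi-metric built from the Green function.

The strongest estimates for the distance itself that we know are those of Bru\`e, Deng and Semola \cite{BDS}. They concern non collapsed spaces and compactly supported fields with $b$ and $\div b$ bounded. They bound the approximate slope of $\XX_t$ by $\exp(2\int_0^tg_s(\XX_s(x))\di s)$, for a function $g$ controlled in norm, and they show that the distortion of distances on a large set is H\"older continuous in time. The constants depend on the space. For collapsed spaces, Deng, Santos-Rodr\'iguez, Zamora and Zhao \cite{DSZZ}, building on \cite{CN,KW,De}, proved with structural constants that a definite portion of a small ball stays close to the trajectory of its centre. They point out that their method does not seem to give optimal infinitesimal estimates.

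\paragraph*{}
Our main result, Theorem~\ref{thm:main}, holds on every $\RCD(K,N)$ space. When $K\ge0$ or the space is compact, it reads
\[
\left|\log\frac{\dist(\XX_t(x),\XX_t(y))}{\dist(x,y)}\right|\le C(\Phi^\gamma+\Phi)\qquad\text{for every }0<\gamma<\frac{2}{N+1}.
\]
Here $\Phi$ is the integral along the two trajectories of the maximal function of $|\nsym b|+|\div b|$. The constant depends only on $N$, $\gamma$ and, if $K<0$, on a bound for $|K|(\diam X)^2$. In the remaining case $\Phi$ contains a lower order term. The Crippa--De Lellis estimate for all $p>1$ follows. Theorem~\ref{thm:sharp} shows that the approximate slopes of $\XX_t$ lie between $\exp\int_0^t\lambda^-$ and $\exp\int_0^t\lambda^+$, where $\lambda^\pm$ are the extreme eigenvalues of $\nsym b$ along the trajectory. This is exactly the bound for smooth flows, and it improves on \cite{BDS} in the non collapsed case as well.

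These results are sharp in three respects.
\begin{itemize}
\item No exponent $\gamma>2/(N+1)$ is possible, even on smooth spheres of positive curvature (Proposition~\ref{prop:exponent}). In particular the Euclidean estimate, which has $\gamma=1$, does not hold with structural constants.
\item For $N=\infty$ even the qualitative Lusin--Lipschitz property is false (Theorem~\ref{thm:infinite}). By contrast, scalar Sobolev functions on $\RCD(K,\infty)$ spaces do have this property \cite{ABT}.
\item The Lusin estimate fails for $p=1$ on the flat torus, by the recent counterexample of Bou-Rabee and Cooperman \cite{BC} to Bressan's conjecture.
\end{itemize}
We do not know whether $\gamma=2/(N+1)$ is allowed, nor whether the divergence can be removed from $\Phi$ on collapsed spaces.

\paragraph*{}
Section~\ref{sec:prelim} recalls the facts we use about the heat kernel and about flows. The regularity results are stated and proved in Section~\ref{sec:reg}, and Section~\ref{sec:examples} contains the two counterexamples.

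\section{Preliminaries}\label{sec:prelim}

\subsection{RCD metric measure spaces}

Except in Section~\ref{sec:infinite}, $(X,\dist,\meas)$ is an $\RCD(K,N)$ space with $1<N<\infty$, $\supp\meas=X$ and more than one point. The measure may be infinite. We write $V(x,R)=\meas(B(x,R))$ and $K^-=\max\{-K,0\}$. The heat flow is $P_\tau$, its continuous kernel is $p_\tau(x,y)$, and a dot denotes $\partial_\tau$.

We fix a scale $r>0$ and a number $\kappa\ge K^-r^2$. \emph{Constants $C$ depend only on $N$, on $\kappa$ and on the exponents in the statement at hand.} Since $r$ is arbitrary, an estimate stated for $\tau\le r^2$ also holds for $\tau\le Ar^2$, with constants depending on $A$ too.

The Bishop--Gromov inequality gives
\begin{equation}\label{eq:BG}
V(x,R)\le (R/\varrho)^Ne^{CR/r}\,V(x,\varrho)\qquad\text{for }0<\varrho\le R.
\end{equation}
Let $0<\sigma<\tau\le r^2$. We use the Gaussian bounds of \cite{JLZ},
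\begin{equation}\label{eq:gauss}
C^{-1}e^{-\dist^2(x,y)/3\tau}\le V(x,\sqrt\tau)\,p_\tau(x,y)\le Ce^{-\dist^2(x,y)/5\tau},
\end{equation}
and the Li--Yau and Harnack inequalities of \cite{GM,Ji}, in the form
\begin{gather}
|\nabla f|^2\le e^{K^-\tau}f\Big(\Delta f+\frac{C_0}{\tau}f\Big)\quad\meas\text{-a.e.},\qquad f=p_\tau(x,\cdot),\quad C_0=C_0(N,\kappa),\label{eq:LY}\\
p_\sigma(x,y)\le C\Big(\frac\tau\sigma\Big)^{N/2}\exp\Big(\frac{e^{K^-\tau}\dist^2(y,z)}{4(\tau-\sigma)}\Big)p_\tau(x,z).\label{eq:harnack}
\end{gather}
We also use Hamilton's estimate \cite{JZ} for positive $f\in L^1\cap L^\infty$, and the Davies--Gaffney estimate \cite{St95} for sets $E,E'$ of finite measure:
\begin{gather}
\tau|\nabla\log P_\tau f|^2\le(1+2K^-\tau)\log\frac{\|f\|_{L^\infty}}{P_\tau f}\quad\meas\text{-a.e.},\label{eq:hamilton}\\
\int_E\int_{E'}p_\tau\di\meas\di\meas\le\sqrt{\meas(E)\meas(E')}\,e^{-\dist^2(E,E')/4\tau}.\label{eq:DG}
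\end{gather}
Finally, by \cite{AGS14}, for all $\tau>0$ we have
\begin{equation}\label{eq:lip}
\Lip(P_\tau f)\le e^{K^-\tau}\Lip f,\qquad \Lip(P_\tau f)\le c(K,\tau)\|f\|_{L^\infty}.
\end{equation}

For a Borel function $F\in L^p+L^\infty$, $1<p<\infty$, we set
\[
\cM F(x)=\sup_{\tau>0}\int|F|\,p_\tau(x,\cdot)\di\meas,\qquad
\osc_RF(x)=\sup_{0<\tau\le R^2}\int|F-F(x)|\,p_\tau(x,\cdot)\di\meas.
\]
By Stein's maximal theorem \cite[Chapter III]{Stein}, $\cM$ is bounded on $L^p$ with a constant depending only on $p$. It is also bounded on $L^\infty$. We call $x$ a \emph{Lebesgue point} of $F$ if $\osc_RF(x)\to0$ as $R\to0$. Almost every point is of this kind, by \eqref{eq:gauss} and the Lebesgue differentiation theorem. At such a point $|F|\le\cM F$ and $\osc_RF\le2\cM F$.

\subsection{Regular Lagrangian flows}

A vector field $b$ is a derivation $f\mapsto b\cdot\nabla f$ on Lipschitz functions, with $|b\cdot\nabla f|\le|b||\nabla f|$; see \cite{AT,Gi18}. Its divergence is defined by $\int b\cdot\nabla f\di\meas=-\int f\div b\di\meas$ for Lipschitz $f$ with bounded support. We always assume $|b|,\div b\in L^p+L^\infty$. A cut-off argument then extends this identity to Lipschitz $f$ with $f,|\nabla f|\in L^1$ and $f$ bounded.

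Let $\cT$ be the set of $f\in D(\Delta)$ such that $\Delta f\in W^{1,2}$ and $f,|\nabla f|,\Delta f\in L^1\cap L^\infty$. We identify each $f\in\cT$ with its Lipschitz representative. Following \cite{AT}, for $f,g\in\cT$ we put
\[
\cS_b(f,g)=-\frac12\int\big\{b\cdot\nabla f\,\Delta g+b\cdot\nabla g\,\Delta f-\div b\,\nabla f\cdot\nabla g\big\}\di\meas.
\]

\begin{definition}\label{def:sym}
Let $\lambda^\pm=\mu\pm G$ belong to $L^p+L^\infty$, with $G\ge0$. We write $\lambda^-\le\nsym b\le\lambda^+$ if
\[
\Big|\cS_b(f,g)-\int\mu\,\nabla f\cdot\nabla g\di\meas\Big|\le\int G\,|\nabla f||\nabla g|\di\meas\qquad\text{for all }f,g\in\cT.
\]
In this case we set $h=\max\{|\lambda^-|,|\lambda^+|\}+|\div b|$.
\end{definition}

If $b$ has a symmetric covariant derivative in the sense of \cite{Gi18,BS1}, then $\cS_b(f,g)=\int\nsym b(\nabla f,\nabla g)\di\meas$, and we can take for $\lambda^\pm$ the extreme eigenvalues of this tensor. Under the weaker hypothesis of the main theorem of \cite{BS1} we can take $\lambda^\pm=\pm|\nsym b|$, so that $h=|\nsym b|+|\div b|$.

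\begin{assumption}\label{ass}
The family $(b_t)_{t\in[0,T]}$ is a measurable time dependent vector field with $\lambda_t^-\le\nsym b_t\le\lambda_t^+$ for a.e.\ $t$. The functions $|b|$, $\lambda^\pm$ and $\div b$ belong to $L^1((0,T);L^p+L^\infty)$ for some $p\in(1,\infty)$.
\end{assumption}

We fix Borel representatives in $(t,x)$ of all these functions.

\begin{definition}[\cite{Am,AT}]
A Borel map $\XX:[0,T]\times X\to X$ is a \emph{regular Lagrangian flow} of $b$, with compressibility constant $L$, if:
\begin{itemize}
\item[1)] $\XX_0(x)=x$ and $t\mapsto\XX_t(x)$ is continuous, for every $x$;
\item[2)] $(\XX_t)_\#\meas\le L\meas$ for every $t$;
\item[3)] for every $f\in\cT$ and a.e.\ $x$, the function $t\mapsto f(\XX_t(x))$ is absolutely continuous, with derivative $b_t\cdot\nabla f(\XX_t(x))$.
\end{itemize}
\end{definition}

\section{Regularity in finite dimension}\label{sec:reg}

In the next three statements $b$ satisfies Assumption~\ref{ass} and $\XX$ is a regular Lagrangian flow of $b$. For $0\le s\le t\le T$ we set
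\begin{equation}\label{eq:Phi}
\Phi_{s,t}(x)=\int_s^t\Big(\cM h_{t'}+\frac{|b_{t'}|}{r}\Big)(\XX_{t'}(x))\di t'.
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\gamma<2/(N+1)$. There is a Borel set $X_0$ of full measure, on which $\Phi_{0,T}$ is finite, with the following property. The trajectories of distinct points $x,y\in X_0$ never meet, and for $0\le s\le t\le T$
\begin{equation}\label{eq:main}
\left|\log\frac{\dist(\XX_t(x),\XX_t(y))}{\dist(\XX_s(x),\XX_s(y))}\right|\le C(\Phi^\gamma+\Phi),\qquad\Phi=\Phi_{s,t}(x)+\Phi_{s,t}(y),
\end{equation}
where $C=C(N,\kappa,\gamma)$. The term $|b|/r$ can be omitted from \eqref{eq:Phi} if $r>2\diam X$. It can also be omitted if $K\ge0$, and then $C=C(N,\gamma)$.
\end{theorem}

\begin{corollary}\label{cor:lusin}
Let $1<p<\infty$ and suppose that $H=\int_0^T\|h_t+|b_t|/r\|_{L^p}\di t$ is finite. For every $\eps>0$ there is a Borel set $E$ with $\meas(X\setminus E)\le\eps$ on which all the maps $\XX_t$ are bi-Lipschitz with constant
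\[
\exp\big(C(\Lambda^\gamma+\Lambda)\big),\qquad\Lambda=(L/\eps)^{1/p}H,\quad C=C(N,\kappa,\gamma,p).
\]
The term $|b|/r$ can be omitted in the same cases as in Theorem~\ref{thm:main}.
\end{corollary}

For $p=2$ and $X$ compact this contains the main theorem of \cite{BS1}.

\begin{theorem}\label{thm:sharp}
Let $B\subset X$ be a Borel set of finite measure and $\eps>0$. There are a compact set $E\subset B$ with $\meas(B\setminus E)<\eps$, and a function $\theta$ with $\theta(0+)=0$, such that for distinct $x,y\in E$ and $0\le s\le t\le T$
\[
\int_s^t\lambda^-_{t'}(\XX_{t'}(x))\di t'-\theta(\dist(x,y))\le\log\frac{\dist(\XX_t(x),\XX_t(y))}{\dist(\XX_s(x),\XX_s(y))}\le\int_s^t\lambda^+_{t'}(\XX_{t'}(x))\di t'+\theta(\dist(x,y)).
\]
In particular, for a.e.\ $x$ and every $t$, the approximate lower and upper limits of the quotient $\dist(\XX_t(x),\XX_t(y))/\dist(x,y)$ as $y\to x$ lie in the interval
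\[
\Big[\exp\int_0^t\lambda^-_s(\XX_s(x))\di s,\ \exp\int_0^t\lambda^+_s(\XX_s(x))\di s\Big].
\]
\end{theorem}

Both ends of this interval are attained in $\R^n$, near the origin, by a field that equals $Sx$ there with $S$ symmetric.

Let us explain the proof. As in \cite{BS1}, we differentiate a substitute for the distance along the flow. The Green function behaves like $\dist^2(x,y)/V(x,\dist(x,y))$, so it does not separate the distance from the measure. We use instead
\begin{equation}\label{eq:ell}
k_\tau(x,y)=\frac{p_\tau(x,y)}{\sqrt{p_\tau(x,x)p_\tau(y,y)}},\qquad
D_\alpha=\int_0^{r^2}k_\tau\,\frac{\di\tau}{\tau^{1+\alpha}},\qquad
\ell_\alpha=-\frac1{2\alpha}\log\frac{D_\alpha}{4^\alpha\Gamma(\alpha)},
\end{equation}
for $x\ne y$ and $\alpha\ge2$. The normalization removes the volume factor. For large $\alpha$ the integral concentrates at $\tau\approx\dist^2/4\alpha$, where Varadhan's asymptotics applies, and $\ell_\alpha$ is within $C\alpha^{-1}\log\alpha$ of $\log\dist$.

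The derivative of $\ell_\alpha$ along $b$ is essentially an average of $\nsym b$ over a Brownian bridge from $x$ to $y$. The bridge fills a tube of relative width $\alpha^{-1/2}$, so comparing this average with the maximal function costs about $\alpha^{(N-1)/2}$. Optimizing in $\alpha$ gives the exponent $2/(N+1)$. Interpolation along the heat flow is the device behind the commutator estimate of \cite{AT}. The inequalities of Hamilton and Li--Yau were used to control such bridges in \cite{GT}.

\subsection{The heat kernel and its bridges}

Given $x,y\in X$ and $\tau>0$, we abbreviate
\[
d=\dist(x,y),\qquad u=1+d^2/\tau.
\]
The bounds in the first lemma are of a classical type. We include proofs because we need this precise form.

\begin{lemma}\label{lem:kernel}
For $\tau\le r^2$ we have
\begin{gather}
|\nabla p_\tau(x,\cdot)|(y)\le C\sqrt{u/\tau}\;p_\tau(x,y)\ \text{ for a.e. }y,\qquad|\dot p_\tau(x,y)|\le C(u/\tau)\,p_\tau(x,y),\label{eq:logder}\\
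V(x,\sqrt\tau)\,p_\tau(x,y)\le Cu^Ne^{Cd/r}e^{-d^2/4\tau},\label{eq:upper}\\
V(x,\sqrt\tau)\,p_\tau(x,y)\ge C^{-1}u^{-N}e^{-d^2/4\tau}\qquad\text{if }d\le r.\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
The gradient bound follows from \eqref{eq:hamilton}, applied to $p_{\tau/2}(x,\cdot)$ at time $\tau/2$, and from \eqref{eq:gauss}. Next, $\dot p_\tau(x,y)=-\int\nabla p_{\tau/2}(x,\cdot)\cdot\nabla p_{\tau/2}(y,\cdot)\di\meas$. In terms of the probability density $\rho=p_{\tau/2}(x,\cdot)p_{\tau/2}(y,\cdot)/p_\tau(x,y)$, the gradient bound gives
\[
\frac{\tau|\dot p_\tau(x,y)|}{p_\tau(x,y)}\le C\int\Big(1+\frac{\dist^2(x,\cdot)+\dist^2(y,\cdot)}{\tau}\Big)\rho\di\meas.
\]
By Jensen's inequality and \eqref{eq:gauss},
\[
\int\frac{\dist^2(x,\cdot)}{5\tau}\rho\di\meas\le\log\int e^{\dist^2(x,\cdot)/5\tau}\rho\di\meas\le\log\frac{C}{V(x,\sqrt\tau)p_\tau(x,y)}\le Cu.
\]
The same holds for $y$, and \eqref{eq:logder} follows.

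Let $\varrho^2=\tau/u$. Two applications of \eqref{eq:harnack} give $p_\tau(x,y)\le Cp_{\tau+2\varrho^2}(x',y')$ for $x'\in B(x,\varrho)$ and $y'\in B(y,\varrho)$. Averaging and using \eqref{eq:DG}, we get
\[
p_\tau(x,y)\le\frac{C}{\sqrt{V(x,\varrho)V(y,\varrho)}}\exp\Big(-\frac{(d-2\varrho)_+^2}{4\tau(1+2/u)}\Big).
\]
Since $d\varrho\le\tau$, the exponent is at most $-d^2/4\tau+2$. By \eqref{eq:BG}, $V(x,\sqrt\tau)$ is at most $Cu^Ne^{Cd/r}$ times each of the two volumes. This proves \eqref{eq:upper}.

Finally, \eqref{eq:harnack} with $\sigma=\tau/2u$ gives
\[
p_\sigma(x,x)\le Cu^{N/2}\exp\Big(\frac{d^2}{4\tau}e^{K^-\tau}\Big(1+\frac1u\Big)\Big)p_\tau(x,y).
\]
If $d\le r$, the exponent is at most $d^2/4\tau+C$. Since $p_\sigma(x,x)\ge C^{-1}/V(x,\sqrt\tau)$, we obtain \eqref{eq:lower}.
\end{proof}

Let $C_0(X)$ be the space of continuous functions vanishing at infinity. The functions $p$ and $\dot p$ are jointly continuous, and they have Gaussian decay by \eqref{eq:gauss} and \eqref{eq:logder}. Hence $p_\tau(x,\cdot)\in\cT$, and $p_\tau(x,\cdot)$ is continuous in $(\tau,x)$ and of class $C^1$ in $\tau$ as an element of $L^1\cap C_0(X)$. By the semigroup property and \eqref{eq:lip}, the same is true with respect to the Lipschitz seminorm. In particular $p_\tau$ is locally Lipschitz on $X\times X$.

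\begin{lemma}\label{lem:ell}
Let $0<d\le r$ and $\alpha\ge2$. Then
\begin{equation}\label{eq:elld}
|\ell_\alpha(x,y)-\log d|\le C\,\frac{\log\alpha}{\alpha},\qquad k_{r^2}(x,y)\,r^{-2\alpha}\le CD_\alpha(x,y).
\end{equation}
Moreover, for $0<\nu'<\nu$,
\begin{equation}\label{eq:moment}
\int_0^{r^2}u^{\nu'}k_\tau(x,y)\frac{\di\tau}{\tau^{1+\alpha}}\le C\alpha^\nu D_\alpha(x,y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, \eqref{eq:upper}, \eqref{eq:lower} and symmetry, $C^{-1}u^{-N}\le k_\tau e^{d^2/4\tau}\le Cu^N$. Put $Z=\Gamma(\alpha)(4/d^2)^\alpha$ and substitute $v=d^2/4\tau$. For $m\ge0$ we get
\[
\int_0^{r^2}u^mk_\tau\frac{\di\tau}{\tau^{1+\alpha}}\le\frac{CZ}{\Gamma(\alpha)}\int_0^\infty(1+4v)^{m+N}v^{\alpha-1}e^{-v}\di v\le C_m\alpha^{m+N}Z.
\]
The probability measure $v^{\alpha-1}e^{-v}\di v/\Gamma(\alpha)$ gives mass at least $1/2$ to $[1/4,4\alpha]$, so $D_\alpha\ge C^{-1}\alpha^{-N}Z$. This proves the first bound in \eqref{eq:elld}. The second holds because $k_\tau\le C$, and $k_\tau\ge C^{-1}$ for $\tau\in[r^2/2,r^2]$.

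We have also shown that the $m$-th moment of $u$ for the probability measure $k_\tau\tau^{-1-\alpha}\di\tau/D_\alpha$ is at most $C_m\alpha^{m+2N}$. By H\"older's inequality its $\nu'$-th moment is at most $C_m\alpha^{\nu'(1+2N/m)}$ for $m\geq\nu'$. Taking $m$ large gives \eqref{eq:moment}.
\end{proof}

For the rest of this subsection let $d\le r$ and $\tau\le r^2$; we allow $x=y$. For $0<\sigma\le\tau/2$ we set
\begin{equation}\label{eq:fg}
f_\sigma=p_\sigma(x,\cdot),\qquad g_\sigma=p_{\tau-\sigma}(y,\cdot),\qquad\xi=\xi(\sigma,z)=\frac{|\dist(x,z)-\sigma d/\tau|}{\sqrt\sigma}.
\end{equation}
The function $f_\sigma g_\sigma/p_\tau(x,y)$ is the density at time $\sigma$ of the Brownian bridge from $x$ to $y$. Multiplying the bounds of Lemma~\ref{lem:kernel} would estimate it with the loss of a large power of $u$. The next lemma avoids this loss.

\begin{lemma}\label{lem:density}
For every $\delta\in(0,1)$, with $c=\delta/24N$,
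\[
f_\sigma(z)g_\sigma(z)\le Cu^\delta e^{-c\xi^2}\,\frac{p_\tau(x,y)}{V(z,\sqrt\sigma)}\qquad\text{for all }z\in X.
\]
\end{lemma}

\begin{proof}
It suffices to prove the two estimates
\begin{equation}\label{eq:two}
f_\sigma(z)g_\sigma(z)\le C\frac{p_\tau(x,y)}{V(z,\sqrt\sigma)},\qquad
f_\sigma(z)g_\sigma(z)\le Cu^{3N}e^{-\xi^2/8}\frac{p_\tau(x,y)}{V(z,\sqrt\sigma)},
\end{equation}
and to take their geometric mean with weights $1-\delta/3N$ and $\delta/3N$.

For the first, let $\beta=e^{K^-\tau}-1$ and $s_0=\sigma/(1+\beta)$. Note that $\beta\le C\tau/r^2$. For $0\le s\le s_0$ put
\[
\phi=p_{\sigma+\beta s}(x,\cdot),\qquad\psi=p_{\tau-\sigma+\beta s}(y,\cdot),\qquad U_s=\phi\psi.
\]
Both times lie in $[\sigma,\tau]$, so \eqref{eq:LY} gives
\[
2|\nabla\phi||\nabla\psi|\le\psi\frac{|\nabla\phi|^2}{\phi}+\phi\frac{|\nabla\psi|^2}{\psi}\le(1+\beta)(\psi\Delta\phi+\phi\Delta\psi)+\frac C\sigma U_s.
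\]
Since $\partial_sU_s=\beta(\psi\Delta\phi+\phi\Delta\psi)$, it follows that $\Delta U_s+\partial_sU_s\ge-CU_s/\sigma$. The curve $s\mapsto U_s$ is $C^1$ in $L^2$ and continuous in $D(\Delta)$, so $e^{Cs/\sigma}P_sU_s$ is nondecreasing in $s$. By continuity and \eqref{eq:gauss}, for every $z$,
\[
U_0(z)\le CP_{s_0}U_{s_0}(z)\le\frac{C}{V(z,\sqrt\sigma)}\int U_{s_0}\di\meas=\frac{C}{V(z,\sqrt\sigma)}\,p_{\tau+2\beta s_0}(x,y).
\]
By \eqref{eq:logder}, the last kernel is at most $e^{C\beta u}p_\tau(x,y)$. As $\tau u\le2r^2$, we have $\beta u\le C$, and the first estimate follows.

For the second, write $\varrho=\dist(x,z)$. We have $\varrho\le\sigma d/\tau+\xi\sqrt\sigma$ and $\dist(y,z)\le2d+\xi\sqrt\tau$. Hence \eqref{eq:upper}, centred at $z$ for $f_\sigma$ and at $y$ for $g_\sigma$, gives
\[
f_\sigma(z)g_\sigma(z)\le\frac{Cu^{2N}e^{C\xi}}{V(z,\sqrt\sigma)V(y,\sqrt\tau)}\exp\Big(-\frac{\varrho^2}{4\sigma}-\frac{\dist^2(y,z)}{4(\tau-\sigma)}\Big).
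\]
Now $\dist(y,z)\ge|d-\varrho|$ and
\[
\frac{\varrho^2}{\sigma}+\frac{(d-\varrho)^2}{\tau-\sigma}=\frac{d^2}{\tau}+\frac{\tau}{\tau-\sigma}\xi^2\ge\frac{d^2}\tau+\xi^2.
\]
We conclude with \eqref{eq:lower}.
\end{proof}

\begin{proposition}\label{prop:bridge}
Let $\nu>(N+1)/2$. There is $A=A(N,\nu)$ such that, for every Borel function $F\ge0$,
\begin{multline*}
\int_0^{\tau/2}\!\!\int F\big(|\nabla f_\sigma||\nabla g_\sigma|+f_\sigma|\Delta g_\sigma|\big)\di\meas\di\sigma+\int Ff_{\tau/2}g_{\tau/2}\di\meas\\
\le Cu^\nu p_\tau(x,y)\sup_{0<\sigma\le A^2r^2}P_\sigma F(x).
\end{multline*}
\end{proposition}

\begin{proof}
Choose $\delta\in(0,1)$ with $(N+1)/2+\delta\le\nu$, and let $c$ be as in Lemma~\ref{lem:density}. For $j\ge1$ put
\[
\sigma_j=2^{-j}\tau,\qquad m_j=1+2^{-j}u\le2u,\qquad R_j^2=\sigma_jm_j\le2r^2.
\]
Let $\sigma\in(\sigma_j/2,\sigma_j]$. Then $\sigma d/\tau\le R_j$, so $\dist(x,z)\le(1+\xi)R_j$. Also $\dist(y,z)\le2(1+\xi)\sqrt{\tau u}$. Using \eqref{eq:logder} and $u/\tau\le m_j/\sigma_j$, we find
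\begin{equation}\label{eq:factor}
|\nabla f_\sigma||\nabla g_\sigma|+f_\sigma|\Delta g_\sigma|\le C(1+\xi)^2\sqrt{\frac{m_ju}{\sigma_j\tau}}\;f_\sigma g_\sigma.
\end{equation}
By \eqref{eq:BG} and \eqref{eq:gauss},
\begin{gather*}
V(x,R_j)\le V(z,(2+\xi)R_j)\le Cm_j^{N/2}e^{C\xi}V(z,\sqrt\sigma),\\
V(x,R_j)^{-1}\le Ce^{c\xi^2/4}p_{3R_j^2/c}(x,z).
\end{gather*}
Lemma~\ref{lem:density} therefore yields
\begin{equation}\label{eq:block}
(1+\xi)^2f_\sigma(z)g_\sigma(z)\le Cu^{N/2+\delta}e^{-c\xi^2/2}\,p_\tau(x,y)\,p_{3R_j^2/c}(x,z).
\end{equation}
Set $A^2=6/c$. The term at time $\tau/2$ is estimated directly by \eqref{eq:block} with $j=1$.

For the other term we first integrate in $\sigma$, with $z$ fixed. Since $m_j\le2+\sigma_jd^2/\tau^2$,
\[
\int_{\sigma_j/2}^{\sigma_j}e^{-c\xi^2/2}\di\sigma\le C\min\Big\{\sigma_j,\frac{\tau\sqrt{\sigma_j}}{d}\Big\}\le\frac{C\sigma_j}{\sqrt{m_j}}.
\]
By \eqref{eq:factor} and \eqref{eq:block}, the $j$-th interval thus contributes at most
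\[
C\,2^{-j/2}u^{(N+1)/2+\delta}\,p_\tau(x,y)\,P_{3R_j^2/c}F(x).
\]
Summing over $j$ ends the proof.
\end{proof}

\subsection{Maximal estimates for vector fields}

In this subsection $b$ is a single vector field as in Definition~\ref{def:sym}. We need to differentiate $p_\tau$ along $b$ also on the diagonal, so we first make a precise choice of representatives.

Fix a countable set of compactly supported Lipschitz functions that is dense in $C_0(X)$ and contains $(n-\dist(z,\cdot))_+$ for $n\in\mathbb N$ and $z$ in a countable dense set. Let $\cD\subset\cT$ consist of the images of these functions under $P_\sigma$, for rational $\sigma>0$. Let $\overline\cD$ be the closure of $\cD$ for the Lipschitz seminorm. By \eqref{eq:lip}, $\overline\cD$ contains every $p_\tau(y,\cdot)$, and
\begin{equation}\label{eq:dual}
\dist(x,y)=\sup\big\{|f(x)-f(y)|/\Lip f:\ f\in\cD,\ \Lip f>0\big\}.
\end{equation}

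We call $x$ \emph{good} for $b$ if $\cM h(x)+\cM|b|(x)<\infty$ and $x$ is a Lebesgue point of $\lambda^\pm$, of $\div b$, and of a fixed representative of $b\cdot\nabla f$ for each $f\in\cD$. Almost every point is good. At a good point
\[
|P_\sigma(b\cdot\nabla f)(x)|\le\cM|b|(x)\Lip f.
\]
Hence $\partial_bf(x)=\lim_{\sigma\to0}P_\sigma(b\cdot\nabla f)(x)$ exists for all $f\in\overline\cD$ and is continuous in $f$. For good $x,y$, possibly equal, we define
\[
\cL p_\tau(x,y)=\partial_b\big(p_\tau(y,\cdot)\big)(x)+\partial_b\big(p_\tau(x,\cdot)\big)(y).
\]

Given a function $F$ on $X$, we write $[F]=F(x)+F(y)$. We define $\cL$ on the functions in \eqref{eq:ell} by the chain rule: with $q_\tau(x)=p_\tau(x,x)$ and $\cL q_\tau(x)=\cL p_\tau(x,x)$,
\begin{equation}\label{eq:chain}
\cL k_\tau=\frac{\cL p_\tau}{\sqrt{q_\tau(x)q_\tau(y)}}-\frac{k_\tau}2\Big[\frac{\cL q_\tau}{q_\tau}\Big],\qquad
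\cL D_\alpha=\int_0^{r^2}\cL k_\tau\frac{\di\tau}{\tau^{1+\alpha}},\qquad
\cL\ell_\alpha=-\frac{\cL D_\alpha}{2\alpha D_\alpha}.
\end{equation}
Finally we put $\omega_R=\osc_R\lambda^++\osc_R\lambda^-+\osc_R\div b$. At good points $h\le3\cM h$ and $\omega_R\le6\cM h$.

\begin{lemma}\label{lem:identity}
Let $x,y$ be good, $d\le r$ and $\tau\le r^2$. Then $\cL p_\tau(x,y)=H(x,y)+H(y,x)$, where, in the notation \eqref{eq:fg},
\begin{multline*}
H(x,y)=\int_0^{\tau/2}\Big\{2\cS_b(f_\sigma,g_\sigma)-\int\div b\,\big(\nabla f_\sigma\cdot\nabla g_\sigma+f_\sigma\Delta g_\sigma\big)\di\meas\Big\}\di\sigma\\
-\frac12\int\div b\;f_{\tau/2}g_{\tau/2}\di\meas.
\end{multline*}
\end{lemma}

\begin{proof}
Let $I(\sigma)=\int f_\sigma\,b\cdot\nabla g_\sigma\di\meas=P_\sigma(b\cdot\nabla g_\sigma)(x)$. As $\sigma\to0$, $g_\sigma$ tends to $p_\tau(y,\cdot)$ in the Lipschitz seminorm, so $I(0+)=\partial_b(p_\tau(y,\cdot))(x)$.

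By the remarks after Lemma~\ref{lem:kernel}, $I$ is $C^1$ on $(0,\tau/2]$. Using the definition of divergence with the function $f_\sigma\Delta g_\sigma$, we get
\begin{align*}
I'(\sigma)&=\int\big\{\Delta f_\sigma\,b\cdot\nabla g_\sigma-f_\sigma\,b\cdot\nabla\Delta g_\sigma\big\}\di\meas\\
&=\int\big\{\Delta f_\sigma\,b\cdot\nabla g_\sigma+\Delta g_\sigma\,b\cdot\nabla f_\sigma+\div b\,f_\sigma\Delta g_\sigma\big\}\di\meas\\
&=-2\cS_b(f_\sigma,g_\sigma)+\int\div b\,\big(\nabla f_\sigma\cdot\nabla g_\sigma+f_\sigma\Delta g_\sigma\big)\di\meas.
\end{align*}
This is integrable in $\sigma$ by Proposition~\ref{prop:bridge} with $F=h$. Write $I(0+)=I(\tau/2)-\int_0^{\tau/2}I'$, exchange $x$ and $y$, and add. The two values $I(\tau/2)$ add up to
\[
\int b\cdot\nabla(f_{\tau/2}g_{\tau/2})\di\meas=-\int\div b\,f_{\tau/2}g_{\tau/2}\di\meas.\qedhere
\]
\end{proof}

The following estimate is the core of the paper.

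\begin{proposition}\label{prop:key}
Let $\nu>(N+1)/2$. There is $A=A(N,\nu)$ such that, for $\alpha\ge2$ and good points $x,y$ with $0<d\le r$,
\begin{equation}\label{eq:key}
\Big|\cL\ell_\alpha(x,y)-\frac12[\mu]\Big|\le\frac12[G]+C\big(\alpha^{-1/2}+K^-r^2\big)[h]+C\alpha^{\nu-1}[\omega_{Ar}].
\end{equation}
In particular, $|\cL\ell_\alpha(x,y)|\le C\alpha^{\nu-1}[\cM h]$.
\end{proposition}

\begin{proof}
Let $\nu'$ be the midpoint of $(N+1)/2$ and $\nu$, and let $A$ be given by Proposition~\ref{prop:bridge} for $\nu'$. Write $\omega=\omega_{Ar}$ and $a=e^{K^-r^2}$. In the first two steps we allow $x=y$, and $p_\tau$ stands for $p_\tau(x,y)$.

\emph{Step 1: freezing the coefficients.} For every $\sigma$ we have
\[
\int f_\sigma g_\sigma\di\meas=p_\tau,\qquad\int f_\sigma\Delta g_\sigma\di\meas=\int g_\sigma\Delta f_\sigma\di\meas=-\int\nabla f_\sigma\cdot\nabla g_\sigma\di\meas=\dot p_\tau.
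\]
In the expression for $H(x,y)$ we use Definition~\ref{def:sym} and replace $\mu$, $G$ and $\div b$ by their values at $x$. The error is controlled by Proposition~\ref{prop:bridge} with
\[
F=|\lambda^+-\lambda^+(x)|+|\lambda^--\lambda^-(x)|+|\div b-\div b(x)|.
\]
With $J=\int_0^{\tau/2}\int|\nabla f_\sigma||\nabla g_\sigma|\di\meas\di\sigma$, this gives
\begin{equation}\label{eq:frozen}
\Big|H(x,y)+\mu(x)\tau\dot p_\tau+\frac12\div b(x)\,p_\tau\Big|\le2G(x)J+Cu^{\nu'}\omega(x)\,p_\tau.
\end{equation}

\emph{Step 2: the sharp bound for $J$.} Let $Y=\dot p_\tau+2C_0p_\tau/\tau$. By \eqref{eq:LY}, $Y\ge0$ and
\[
\int f_\sigma\frac{|\nabla g_\sigma|^2}{g_\sigma}\di\meas\le aY,\qquad\int g_\sigma\frac{|\nabla f_\sigma|^2}{f_\sigma}\di\meas\le a\Big(Y+\frac{C_0p_\tau}{\sigma}\Big).
\]
The Cauchy--Schwarz inequality gives $\int|\nabla f_\sigma||\nabla g_\sigma|\di\meas\le a(Y+\sqrt{C_0p_\tau Y/\sigma})$. Hence, for $\eta\in(0,1]$,
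\[
2J\le a\big(\tau Y+2\sqrt{2C_0p_\tau\,\tau Y}\big)\le a(1+\eta)\tau\dot p_\tau+\frac C\eta p_\tau.
\]
Together with \eqref{eq:frozen} and Lemma~\ref{lem:identity}, this yields
\begin{equation}\label{eq:Lp}
\big|\cL p_\tau+[\mu]\tau\dot p_\tau\big|\le a(1+\eta)[G]\,\tau\dot p_\tau+\Big(\frac C\eta[h]+Cu^{\nu'}[\omega]\Big)p_\tau.
\end{equation}

\emph{Step 3: normalization and integration in $\tau$.} By \eqref{eq:logder}, $\tau|\dot q_\tau|\le Cq_\tau$. Taking $y=x$ and $\eta=1$ in \eqref{eq:Lp}, we get $|\cL q_\tau|\le C(h+\omega)q_\tau$. It follows from \eqref{eq:chain}, and from the same formula for $\dot k_\tau$, that
\begin{equation}\label{eq:Lk}
\big|\cL k_\tau+[\mu]\tau\dot k_\tau\big|\le a(1+\eta)[G]\,\tau\dot k_\tau+\Big(\frac C\eta[h]+Cu^{\nu'}[\omega]\Big)k_\tau.
\end{equation}
Since $\tau|\dot k_\tau|\le Cuk_\tau$ and $\nu'>1$, we have in particular
\begin{equation}\label{eq:Lkrough}
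|\cL k_\tau|\le Cu^{\nu'}[\cM h]\,k_\tau.
\end{equation}
So the integral defining $\cL D_\alpha$ converges absolutely when $x\ne y$. An integration by parts gives
\[
\int_0^{r^2}\tau\dot k_\tau\frac{\di\tau}{\tau^{1+\alpha}}=\alpha D_\alpha+k_{r^2}r^{-2\alpha}.
\]
We integrate \eqref{eq:Lk} against $\tau^{-1-\alpha}\di\tau$ and use Lemma~\ref{lem:ell}. The result is
\[
\big|\cL D_\alpha+\alpha[\mu]D_\alpha\big|\le\Big(\alpha a(1+\eta)[G]+\frac C\eta[h]+C\alpha^\nu[\omega]\Big)D_\alpha.
\]
Divide by $2\alpha D_\alpha$ and choose $\eta=\alpha^{-1/2}$. Since $a\le1+CK^-r^2$ and $G\le h$, we obtain \eqref{eq:key}.
\end{proof}

\subsection{The Lusin-type regularity results}

We return to a time dependent field and its flow, and write $\cL_t$, $\omega_{R,t}$ for the objects associated with $b_t$.

\begin{lemma}\label{lem:curves}
There is a Borel set $X_0$ of full measure, independent of $r$ and $\alpha$, with the following properties.
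\begin{itemize}
\item[(i)] For $x\in X_0$ we have $\Phi_{0,T}(x)<\infty$. The curve $\XX_t(x)$ is absolutely continuous with speed at most $|b_t|(\XX_t(x))$, and $\XX_t(x)$ is good for $b_t$ for a.e.\ $t$.
\item[(ii)] For $x,y\in X_0$, the function $t\mapsto\ell_\alpha(\XX_t(x),\XX_t(y))$ is absolutely continuous on every compact interval where $0<\dist(\XX_t(x),\XX_t(y))\le r$. Its derivative there is $\cL_t\ell_\alpha(\XX_t(x),\XX_t(y))$ for a.e.\ $t$.
\end{itemize}
\end{lemma}

\begin{proof}
By the maximal theorem and bounded compression, $\Phi_{0,T}$ is locally integrable. By bounded compression and Fubini's theorem, for a.e.\ $x$ the point $\XX_t(x)$ is good for a.e.\ $t$. Also, for a.e.\ $x$, condition 3) holds for all $f\in\cD$, with $|b_t\cdot\nabla f|\le|b_t|\Lip f$ along the trajectory. Let $X_0$ be a Borel set of full measure on which all this holds. The bound on the speed follows from \eqref{eq:dual}.

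Let $x,y\in X_0$, possibly equal, and write $x_t,y_t$ for their trajectories. For a.e.\ $t$, the curve $x_t$ has finite metric derivative and
\[
\frac{\di}{\di t}f(x_t)=\partial_{b_t}f(x_t)\qquad\text{for all }f\in\cD.
\]
At such a time the identity extends to all $f\in\overline\cD$, by approximation in the Lipschitz seminorm. The same holds for $y_t$.

The function $p_\tau(x_t,y_t)$ is absolutely continuous, because $p_\tau$ is locally Lipschitz. Its increment between $t$ and $t+\eps$ differs from the sum of the two partial increments by at most
\[
\Lip\big(p_\tau(y_{t+\eps},\cdot)-p_\tau(y_t,\cdot)\big)\,\dist(x_{t+\eps},x_t)=o(\eps).
\]
Hence its derivative is $\cL_tp_\tau(x_t,y_t)$, outside a null set of times independent of $\tau$. Applying this also to the pairs $(x,x)$ and $(y,y)$, we see that $k_\tau(x_t,y_t)$ is absolutely continuous with derivative $\cL_tk_\tau(x_t,y_t)$.

On an interval as in (ii) we may integrate this identity against $\tau^{-1-\alpha}\di\tau$. Fubini's theorem applies by \eqref{eq:Lkrough}, \eqref{eq:moment} and (i). The assertion follows.
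\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\nu$ with $\gamma<1/\nu<2/(N+1)$. Let $x\ne y$ be in $X_0$ and write $d_t=\dist(\XX_t(x),\XX_t(y))$. Let $I$ be the largest interval containing $0$ on which $d_t>0$. Take a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For $t\in I$ set
\[
\Psi(t)=\chi(d_t/r)\,\ell_\alpha(\XX_t(x),\XX_t(y))+\big(1-\chi(d_t/r)\big)\log d_t.
\]
By \eqref{eq:elld}, $|\Psi(t)-\log d_t|\le C\alpha^{-1}\log\alpha$. By Lemma~\ref{lem:curves} and Proposition~\ref{prop:key}, $\Psi$ is locally absolutely continuous and
\[
|\Psi'(t)|\le C\alpha^{\nu-1}[\cM h_t]+\frac Cr\big[|b_t|\big]\mathbf 1_{\{d_t\ge r/2\}},
\]
where the brackets are evaluated at $(\XX_t(x),\XX_t(y))$. Therefore, for $s\le t$ in $I$ and all $\alpha\ge2$,
\begin{equation}\label{eq:alpha}
\Big|\log\frac{d_t}{d_s}\Big|\le C\,\frac{\log\alpha}{\alpha}+C\alpha^{\nu-1}\Phi.
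\end{equation}
In particular $\log d_t$ is bounded on $I$, so $I=[0,T]$.

To obtain \eqref{eq:main}, take $\alpha=2$ if $\Phi\ge1$, take $\alpha=2\Phi^{-1/\nu}$ if $0<\Phi<1$, and let $\alpha\to\infty$ if $\Phi=0$.

If $r>2\diam X$, the term with $|b_t|$ never occurs. If $K\ge0$, we take $\kappa=0$ and, for each pair $x,y$, a scale $r>2\max_td_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lusin}]
Minkowski's inequality, bounded compression and the maximal theorem give $\|\Phi_{0,T}\|_{L^p}\le C_pL^{1/p}H$. Take $E=X_0\cap\{\Phi_{0,T}\le C_p\Lambda\}$ and apply Chebyshev's inequality and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We take $\kappa=K^-$, $\nu=N+1$ and $r\le1$, so that the constants do not depend on $r$. For $x\in X_0$, dominated convergence gives
\[
\Omega_R(x):=\int_0^T\omega_{R,t}(\XX_t(x))\di t\longrightarrow0\qquad\text{as }R\to0.
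\]
By the theorems of Egorov and Lusin there is a compact set $E\subset B\cap X_0$, with $\meas(B\setminus E)<\eps$, on which:
\begin{itemize}
\item $\int_0^T(\cM h_t+|b_t|)(\XX_t(x))\di t$ is bounded by a number $M$;
\item $\Omega_R\to0$ uniformly;
\item the maps $x\mapsto\big(t\mapsto\lambda_t^\pm(\XX_t(x))\big)$ are continuous with values in $L^1(0,T)$.
\end{itemize}
By Theorem~\ref{thm:main} at scale $1$, the maps $\XX_t$ are uniformly Lipschitz on $E$.

Fix $\alpha\ge2$ and $r\le1$. If $x,y\in E$ are distinct and close enough, then $0<d_t\le r$ for all $t$, with $d_t$ as above. Integrating \eqref{eq:key} and using \eqref{eq:elld}, we get
\begin{multline*}
\log\frac{d_t}{d_s}\le\frac12\int_s^t\big(\lambda^+_{t'}(\XX_{t'}(x))+\lambda^+_{t'}(\XX_{t'}(y))\big)\di t'\\
+C\,\frac{\log\alpha}\alpha+C(\alpha^{-1/2}+r^2)M+C\alpha^N\sup_E\Omega_{Ar}.
\end{multline*}
The second line is as small as we wish if we choose first $\alpha$ large and then $r$ small. By uniform continuity on $E$, we may replace $y$ by $x$ in the first line, with an error that tends to $0$ with $\dist(x,y)$. The lower bound is proved in the same way.

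The last assertion follows because almost every point of $E$ is a density point of $E$.
\end{proof}

\begin{remark}
If $h$ and $|b|$ belong to $L^2((0,T)\times X)$, then $\Phi_{s,t}\le\sqrt{t-s}\,F$ with $F\in L^2$. So, off a set of arbitrarily small measure, the left hand side of \eqref{eq:main} is at most a constant times $(t-s)^{\gamma/2}$. This extends the H\"older estimate in time of \cite{BDS} to collapsed spaces, with any exponent below $1/(N+1)$.

The construction of parallel transport in \cite{CGP} is restricted to non collapsed spaces because it needs the two estimates of \cite[Proposition~2.3]{CGP}. Theorems~\ref{thm:main} and~\ref{thm:sharp} provide both on every $\RCD(K,N)$ space. We do not go through the rest of that construction here.
\end{remark}

\section{Sharpness of the results}\label{sec:examples}

The case $p=1$ is excluded by known results. By the argument of \cite[Theorem~6.2]{CDL}, Corollary~\ref{cor:lusin} with $p=1$ on the flat two-torus would bound the mixing scale of a smooth incompressible flow from below by $\exp(-C(1+\|\nabla b\|_{L^1L^1}))$. This contradicts \cite[Theorem~1.2]{BC}. We now discuss the exponent $\gamma$ and the dimension.

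\subsection{The exponent}

\begin{proposition}\label{prop:exponent}
Let $N\ge2$ be an integer and $\gamma>2/(N+1)$. There is no constant $C$ for which \eqref{eq:main} holds, for almost all $x$ and $y$, for all smooth vector fields on all Riemannian $N$-spheres with $\Ric\ge0$. Here $\Phi$ is defined without the term $|b|/r$.
\end{proposition}

\begin{proof}
Let $g$ be the round metric on $\mathbb S^N\subset\R^{N+1}$, and write $z=(z_1,z_2,z')$ with $z'\in\R^{N-1}$. Take smooth functions $\psi$ and $\chi$ with values in $[0,1]$ and $\psi(0)=\chi(0)=1$, supported in $[-1/10,1/10]$ and in the unit ball of $\R^{N-1}$ respectively. For small $w>0$ let $\phi_w=\psi(z_2)\chi(z'/w)$ on $\{z_1>0\}$, and $\phi_w=0$ elsewhere. Its support $S_w$ is a tube of volume at most $Cw^{N-1}$.

The functions $w^2\phi_w$ are bounded in $C^2$. So, for a small constant $c>0$ independent of $w$, the metrics $g_w=e^{-2cw^2\phi_w}g$ have positive curvature. Let $b$ generate the rotation in the plane of $e_1,e_3$ with angular speed $4w$, and let $T=1$. Since $b$ is a Killing field for $g$, on $(\mathbb S^N,g_w)$ we have $h\le Cw^2\mathbf 1_{S_w}$. Hence $\|h\|_{L^1}\le Cw^{N+1}$.

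Let $x,y=(e_1\pm e_2)/\sqrt2$. Their trajectories stay at distance at least $1/2$ from $S_w$. By \eqref{eq:gauss}, which holds for all times here, $\cM h\le C\|h\|_{L^1}$ near these trajectories. Thus $\Phi\le Cw^{N+1}$.

The round segment from $x$ to $y$ runs along the axis of the tube, so $\dist_w(x,y)\le\pi/2-c'w^2$ with $c'>0$. We claim that the points $x'=\XX_1(x)$ and $y'=\XX_1(y)$ satisfy $\dist_w(x',y')\ge\pi/2$.

A curve from $x'$ to $y'$ that avoids $S_w$ has length at least $\pi/2$. Suppose that it contains a point $z\in S_w$. The round distance $\varrho$ from $z$ to the great circle through $x',y'$ is at least $z_1\sin4w-w\ge w$. Let $z^*$ be the nearest point of that circle. In the round metric, $\cos\dist(x',z)=\cos\varrho\cos\dist(x',z^*)$ and $\cos\dist(x',z)\ge1/2$. It follows that
\[
\dist(x',z)\ge\dist(x',z^*)+\tfrac12(1-\cos\varrho),
\]
and similarly for $y'$. So the curve has round length at least $\pi/2+w^2/3$. Its $g_w$-length is at least $e^{-cw^2}(\pi/2+w^2/3)$, which exceeds $\pi/2$ if $c$ is small. This proves the claim.

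The left hand side of \eqref{eq:main} is therefore at least $c''w^2$, with $c''>0$, at $(x,y)$ and at all nearby pairs. The right hand side is at most $C(w^{(N+1)\gamma}+w^{N+1})$. Letting $w\to0$ gives a contradiction.
\end{proof}

In \cite{BS1} the Green function is introduced because no useful bound was available for $b\cdot\nabla\dist_x(y)+b\cdot\nabla\dist_y(x)$. Proposition~\ref{prop:exponent} shows that the natural bound by $C\dist(x,y)(\cM h(x)+\cM h(y))$ is false with a structural constant, since it would give \eqref{eq:main} with $\gamma=1$.

\subsection{The case \texorpdfstring{$N=\infty$}{N infinite}}\label{sec:infinite}

\begin{theorem}\label{thm:infinite}
There are a compact $\RCD(0,\infty)$ space $(X,\dist,\meas)$ with $\meas(X)=1$ and a bounded, autonomous, divergence free vector field $b$ on it with the following properties.
\begin{itemize}
\item[(i)] We have $-G\le\nsym b\le G$, where $G\in L^p$ for every $p<\infty$.
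\item[(ii)] The field $b$ has a measure preserving regular Lagrangian flow, and $\XX_1$ is not Lipschitz on any set of positive measure.
\end{itemize}
\end{theorem}

The flow is unique by \cite{AT}. The idea is to hide a shortcut in a region of very small measure, and to let the flow carry pairs of points away from it. The shortcut is made by shrinking the Hopf fibres of a sphere, as in Berger's examples. If the sphere has large dimension, its curvature compensates for this deformation.

\begin{lemma}\label{lem:block}
For every integer $j\ge1$, with $n=2^j$, there is a compact weighted Riemannian manifold with boundary $(M_j,\dist_j,\meas_j)$ which is an $\RCD(0,\infty)$ probability space and carries the following objects.
\begin{itemize}
\item[(i)] A smooth field $b_j$, tangent to the boundary, whose flow $\XX^j$ preserves $\meas_j$, with $|b_j|\le2\pi/n$ and $\|\nsym b_j\|_{L^j}\le2\pi/n$.
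\item[(ii)] A measure preserving involution $T_j$ and a set $\Omega_j$ with $\meas_j(\Omega_j)\ge1/5$ such that, for $x\in\Omega_j$,
\[
0<\dist_j(x,T_jx)\le\frac8{n^2},\qquad\dist_j\big(\XX^j_1(x),\XX^j_1(T_jx)\big)\ge\frac1{6n}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The base.} On $\R^3$ let $q(z)=z_1^2+z_2^2+n^4z_3^2$, and let $(\varrho,\vartheta)$ be polar coordinates in the $(z_1,z_2)$ plane. Put $\Sigma=\{\varrho\ge1/2,\ \cos n\vartheta\ge1/2\}$. Choose smooth functions $\psi(z_1,z_2)$ and $\chi$ with values in $[0,1]$ as follows. The function $\psi$ equals $1$ on $\Sigma$ and is supported in $\{\varrho>0,\ \cos n\vartheta\ge0\}$. The function $\chi$ has compact support in $(2,4)$ and $\chi(3)=1$. Set
\[
v=-2\log n\cdot\chi(q)\,\psi\le0.
\]

Let $\zeta$ be smooth and convex, with $\zeta=0$ on $(-\infty,1]$ and $\zeta'>0$ on $(1,\infty)$, and put $W=\Lambda\zeta(q)$. Then $W$ is convex, and $\nabla^2W\ge2\Lambda\zeta'(2)\,\mathrm{Id}$ on $\supp v$.

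Let $\mathfrak n$ be the probability measure on $Q=\{q\le4\}$ proportional to $e^{-W}\di z$. As $\Lambda\to\infty$, it converges in total variation to the uniform measure on $\{q\le1\}$. For the latter measure $\nabla v=0$ a.e., and the set $\Omega=\{q\le1\}\cap\Sigma$ has mass $\frac13(3/4)^{3/2}>1/5$. We can therefore fix $\Lambda$ so that
\begin{equation}\label{eq:base}
\nabla^2W\ge\di v\otimes\di v,\qquad\|\nabla v\|_{L^j(\mathfrak n)}\le1,\qquad\mathfrak n(\Omega)\ge1/5.
\end{equation}

\emph{The fibre.} Write the round metric of $\mathbb S^{2k+1}$ as $g_H+\eta^2$, where $\eta$ is dual to the unit Hopf field and $g_H$ is the horizontal part. On $\R^3\times\mathbb S^{2k+1}$ consider the metric and the measure
\[
g=\di z^2+g_H+e^{2v}\eta^2,\qquad e^{-W}\di z\otimes\mathrm{vol}_{\rm round}=e^{-W-v}\,\mathrm{vol}_g.
\]
This is a circle bundle over $\R^3\times\mathbb{CP}^k$ with fibres of length $2\pi e^v$. Its curvature form is twice the K\"ahler form of $\mathbb{CP}^k$; it is parallel and vanishes on $\nabla v$ and $\nabla W$. By O'Neill's formulas \cite[Chapter 9]{Besse}, both $\Ric$ and $\nabla^2(W+v)$ are block diagonal, with the following blocks:
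\[
\begin{array}{l|cc}
&\Ric&\nabla^2(W+v)\\\hline
\R^3&-\nabla^2v-\di v\otimes\di v&\nabla^2W+\nabla^2v\\
\text{horizontal directions}&2k+2-2e^{2v}&0\\
\text{Hopf direction}&2ke^{2v}-\Delta v-|\nabla v|^2&\nabla W\cdot\nabla v+|\nabla v|^2
\end{array}
\]
The sum of the two columns is nonnegative in the first row by \eqref{eq:base}, and in the second because $v\le0$. In the third it equals $2ke^{2v}-\Delta v+\nabla W\cdot\nabla v$. This is nonnegative for $k$ large, since $v$ has compact support and $v,W$ do not depend on $k$.

For such $k$ the weighted manifold is $\RCD(0,\infty)$. The metric is a product outside a compact subset of the interior of $M_j=Q\times\mathbb S^{2k+1}$, and $Q$ is convex. So $M_j$ is geodesically convex, and it is $\RCD(0,\infty)$ with the normalized measure $\meas_j$.

\emph{The flow.} Let $b_j=\frac\pi n(z_1\partial_2-z_2\partial_1)$. Its flow rotates the base and preserves $M_j$ and $\meas_j$. Moreover $\nsym b_j=(b_j\cdot\nabla v)e^{2v}\eta^2$, so (i) follows from \eqref{eq:base}.

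Let $T_j$ be the antipodal map of the sphere factor and $\Omega_j=\Omega\times\mathbb S^{2k+1}$. From a point of $\Omega$ we reach $\{q=3\}$ by changing $z_3$ by at most $2n^{-2}$, and there $e^v=n^{-2}$. Following half of a Hopf fibre and coming back, we get $\dist_j(x,T_jx)\le(4+\pi)n^{-2}$ for $x\in\Omega_j$.

At time $1$ the base point lies in $\{\varrho\ge1/2,\ \cos n\vartheta\le-1/2\}$. Its distance from $\supp v$ is at least $\frac12\sin(\pi/6n)\ge1/6n$. A curve joining the two images either reaches $\supp v$, or stays where the metric is a product and has length at least $\pi$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
\emph{The space.} Multiply each $\dist_j$ by a constant at most $1$, so that $\diam M_j\le2^{-j}$. This does not affect the curvature condition, the flows, the bounds in Lemma~\ref{lem:block}(i) or ratios of distances. Let
\[
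X=\prod_jM_j,\qquad\dist^2=\sum_j\dist_j^2,\qquad\meas=\bigotimes_j\meas_j.
\]
This compact space is the measured Gromov--Hausdorff limit of the finite products $Y_J=M_1\times\dots\times M_J$. It is $\RCD(0,\infty)$ by tensorization and stability \cite{AGS14,AGS15}, and so is the product of the factors with $j>J$.

Let $f_J$ denote the average of a function $f$ over those factors. The Cheeger energy and the heat flow tensorize, so this operation commutes with $\Delta$. It does not increase Lipschitz constants. Moreover $f_J\to f$ in $W^{1,2}$ if $f\in W^{1,2}$, and $\Delta f_J\to\Delta f$ in $L^2$ if $f\in D(\Delta)$.

\emph{The vector field.} For Lipschitz $f$ depending on finitely many coordinates, set $b\cdot\nabla f=\sum_jb_j\cdot\nabla f$. Since $\sum_j|b_j|^2$ is bounded, $b$ extends by density to a bounded derivation, with $\div b=0$. The product flow $\XX_t=(\XX^j_t)_j$ is continuous and preserves $\meas$. The identity
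\[
f(\XX_t(x))-f(x)=\int_0^tb\cdot\nabla f(\XX_s(x))\di s
\]
holds a.e.\ for $f_J$, and passes to the limit in $L^2$. So $\XX$ is a regular Lagrangian flow of $b$.

Let $G=\sum_j|\nsym b_j|$. By Lemma~\ref{lem:block}(i), $G\in L^p$ for every $p<\infty$. Suppose first that $f,g$ are finite linear combinations of products of Neumann eigenfunctions of $M_1,\dots,M_J$. Since the $b_j$ are tangent to the boundaries, integration by parts gives
\[
\cS_b(f,g)=\sum_{j\le J}\int\nsym b_j(\nabla f,\nabla g)\di\meas.
\]
Such functions form a core for the Laplacian of $Y_J$, so the identity holds on its whole domain. For $f,g\in\cT$ we thus have
\[
|\cS_b(f_J,g_J)|\le\int G|\nabla f_J||\nabla g_J|\di\meas.
\]
The gradients are uniformly bounded and converge in $L^2$. Letting $J\to\infty$ proves (i).

\emph{Failure of the Lipschitz property.} Let $\meas(E)>0$. We regard $T_j$ and $\Omega_j$ as defined on $X$ through the $j$-th coordinate. Choose a set $E'$ depending on finitely many coordinates with $\meas(E\triangle E')\le\eps:=\meas(E)/20$. For all large $j$, the set $E'$ is invariant under $T_j$ and independent of $\Omega_j$. Hence
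\[
\meas(E\cap T_j^{-1}E\cap\Omega_j)\ge\tfrac15\meas(E')-2\eps>0.
\]
Pick $x$ in this intersection. The points $x,T_jx\in E$ differ only in the $j$-th coordinate, and so do their images. By Lemma~\ref{lem:block}(ii),
\[
\frac{\dist(\XX_1(x),\XX_1(T_jx))}{\dist(x,T_jx)}\ge\frac{2^j}{48}.
\]
Since $j$ is arbitrarily large, $\XX_1$ is not Lipschitz on $E$.
\end{proof}

\end{document}
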